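# Condition on success, then transmit again: a short proof of the strong converse for the Gaussian broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the theorem of Fong and Tan that the two-receiver Gaussian broadcast channel has the strong converse property under the average error criterion. We condition on correct decoding and send the same codeword a second time. The classical weak-converse computation applies to the second transmission without change, and a rotation of the noise compares the two transmissions. The proof needs no expurgation, information-spectrum bound, Poincaré inequality or reverse hypercontractivity. It also gives an explicit $O(\sqrt n)$ remainder and the exponential strong converse.

## 1. The theorem

Logarithms are natural, and $|\cdot|$ is the Euclidean norm. Fix $P>0$ and $0<\sigma_1\le\sigma_2$.

A *code* of length $n$ consists of codewords $x(w)\in\mathbb R^n$ with $|x(w)|^2\le nP$, indexed by $w=(w_1,w_2)\in[M_1]\times[M_2]$, and measurable decoders $\varphi_i:\mathbb R^n\to[M_i]$. The message pair $W=(W_1,W_2)$ is uniform, $X=x(W)$ is sent, and receiver $i$ observes
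$$Y_i=X+\sigma_iZ_i .$$
Each $Z_i$ is a standard Gaussian vector, and $(Z_1,Z_2)$ is independent of $W$. Fong and Tan take $Z_1$ and $Z_2$ to be independent of each other, but we do not need this. The event of correct decoding is
$$A=\{\varphi_1(Y_1)=W_1,\ \varphi_2(Y_2)=W_2\},$$
and the average error probability is $1-\mathbb P(A)$.

A pair $(R_1,R_2)\in\mathbb R_+^2$ belongs to the $\varepsilon$-capacity region $\mathcal C_\varepsilon$ if some sequence of codes has $\liminf_n \frac1n\log M_i\ge R_i$ for $i=1,2$, and has average error probabilities with $\limsup$ at most $\varepsilon$. Put
$$C_1(\alpha)=\frac12\log\frac{\alpha P+\sigma_1^2}{\sigma_1^2},\qquad C_2(\alpha)=\frac12\log\frac{P+\sigma_2^2}{\alpha P+\sigma_2^2},$$
$$\mathcal R_{\rm BC}=\bigcup_{\alpha\in[0,1]}\,[0,C_1(\alpha)]\times[0,C_2(\alpha)].$$

**Theorem 1** (Fong and Tan [4]). *For every $\varepsilon\in[0,1)$, we have $\mathcal C_\varepsilon\subseteq\mathcal R_{\rm BC}$.*

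We prove it in the following finite-length form.

**Theorem 2.** *Suppose a code of length $n$ has $\mathbb P(A)=e^{-\ell}>0$. Then there is an $\alpha\in[0,1]$ such that*
$$\log M_i\le nC_i(\alpha)+\frac{\pi}{\sigma_i}\sqrt{2nP\ell}+2\ell,\qquad i=1,2. \tag{1}$$

*Theorem 2 implies Theorem 1.* Along a sequence of codes with asymptotic error at most $\varepsilon<1$, the numbers $\ell$ are eventually bounded. Divide (1) by $n$ and pass to a subsequence on which $\alpha$ converges. ∎

## 2. Previous proofs and what is new

Cover [2] proved that $\mathcal R_{\rm BC}$ is achievable. Bergmans [1] proved the weak converse, the case $\varepsilon=0$, using the entropy power inequality (EPI). Fong and Tan [4] proved Theorem 1, with an $O(\sqrt n)$ remainder.

The simplest earlier proof we know is that of Liu, van Handel and Verdú [6]. It gives a remainder of the right order in both $n$ and $\varepsilon\to1$. It works under the maximal, or more generally the geometric-average, error criterion, and reaches the average criterion through expurgation. Recently Tan [12] determined the exact second-order region. That much finer result uses entropy dissipation, Gaussian functional inequalities and the strong functional representation lemma.

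Both [4] and [6] prove a strong form of Fano's inequality, $H(W_i\mid Y_i)=O(\sqrt n)$, for uniform messages. Under the average criterion this inequality is false: half of the messages may share one codeword while the other half are decoded reliably. One therefore first converts the code into one with controlled maximal error. For a broadcast code this takes a separate random construction (Willems [14]; see [3, Problem 8.11]), because the well-decoded message pairs need not form a product set.

**What is new here is the proof.** We condition on $A$ and retransmit the codeword with fresh noise. The messages become non-uniform and dependent, but Bergmans' computation needs neither uniformity nor independence. For the conditioned messages and the fresh outputs, the strong Fano inequality is true, and it follows from two applications of Jensen's inequality.

| Task | Fong–Tan [4] | Liu–van Handel–Verdú [6] | This paper |
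|---|---|---|---|
| Handle average error | Expurgation | Expurgation | Condition on $A$ |
| Use the decoders | Modified Verdú–Han bound, with an exceptional set of messages treated separately | Semigroup smoothing of the decoding sets, and a variational formula | The identity (6) |
| Use the Gaussian noise | Poincaré inequality (quoted) | Reverse hypercontractivity (quoted) | Rotation invariance |
| Evaluate the mutual informations | EPI | EPI | EPI |

The ingredients have precedents. Conditioning on correct decoding is the change of measure of Gu and Effros [5] and of Tyagi and Watanabe [13], and is related to Marton's proof of the blowing-up lemma [7]. Conditioning distorts the channel, which [13] handles with penalized single-letter formulas; retransmission avoids this. The rotation in Step 3 is the device of Maurey and Pisier [8] for proving Gaussian concentration, and we carry it out in full. Gradient bounds for logarithms of Gaussian mixtures appear in [9], [4] and [10]. The last of these uses them to compare entropies under nearby laws.

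### The one quoted result

Besides the basic properties of entropy, we use only the EPI, and only as it is used in the weak converse. For a random vector $U$ in $\mathbb R^n$, write
$$N(U)=\frac{e^{2h(U)/n}}{2\pi e},\qquad N(U\mid V)=\frac{e^{2h(U\mid V)/n}}{2\pi e}.$$
All vectors to which we apply this notation are finite Gaussian mixtures, so their entropies and second moments are finite. Since Gaussians maximize entropy, $N(U)\le \mathbb E|U|^2/n$.

The EPI ([11]; [3, Ch. 2]) states that $N(U+G)\ge N(U)+\tau^2$ when $G\sim\mathcal N(0,\tau^2I_n)$ is independent of $U$. If $V$ takes finitely many values and $G$ is independent of $(U,V)$, then also
$$N(U+G\mid V)\ge N(U\mid V)+\tau^2. \tag{2}$$
To see this, apply the EPI given each value of $V$ and average, using the convexity of $t\mapsto\log(e^t+\tau^2)$.

## 3. Proof of Theorem 2

### Step 1. Condition on success and transmit again

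Let $Z'$ be a standard Gaussian vector independent of $(W,Z_1,Z_2)$, and set
$$Y_i'=X+\sigma_iZ',\qquad \mathbb Q=\mathbb P(\,\cdot\mid A).$$
The event $A$ does not involve $Z'$. So under $\mathbb Q$, the vector $Z'$ is still standard Gaussian and independent of $W$.

**All entropies, entropy powers and mutual informations below are computed under $\mathbb Q$.** Expectation under $\mathbb P$ is written $\mathbb E$, and expectation under $\mathbb Q$ is written $\mathbb E_{\mathbb Q}$. For any integrable $\xi$, Jensen's inequality gives
$$\mathbb E_{\mathbb Q}\,\xi\le\log\mathbb E_{\mathbb Q}\,e^{\xi}=\ell+\log\mathbb E\big[e^{\xi}\mathbf 1_A\big]. \tag{3}$$

Since $\mathbb Q(W=w)\le e^{\ell}/(M_1M_2)$ for every $w$, we have $H(W)\ge\log (M_1M_2)-\ell$. Subtracting $H(W_2)\le\log M_2$ or $H(W_1\mid W_2)\le\log M_1$ gives, respectively,
$$H(W_1\mid W_2)\ge\log M_1-\ell,\qquad H(W_2)\ge\log M_2-\ell. \tag{4}$$

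Steps 2 and 3 show that each fresh output nearly determines its message:
$$H(W_i\mid Y_i')\le \ell+\frac{\pi}{\sigma_i}\sqrt{2nP\ell}. \tag{5}$$

### Step 2. The log-loss is small on the first transmission

Fix $i$. Let $p(m\mid y)=\mathbb P(W_i=m\mid Y_i=y)>0$ be the posterior under the original law, and put $L(m,y)=-\log p(m\mid y)$. Given $Y_i=y$, decoder $i$ is correct with probability $p(\varphi_i(y)\mid y)$. Hence
$$\mathbb E\Big[e^{L(W_i,Y_i)}\,\mathbf 1\{W_i=\varphi_i(Y_i)\}\Big]=\mathbb E\left[\frac{p(\varphi_i(Y_i)\mid Y_i)}{p(\varphi_i(Y_i)\mid Y_i)}\right]=1. \tag{6}$$
Since $A\subseteq\{W_i=\varphi_i(Y_i)\}$, inequality (3) gives
$$\mathbb E_{\mathbb Q}\,L(W_i,Y_i)\le\ell. \tag{7}$$

### Step 3. Rotate the first noise into the second

By Bayes' rule,
$$L(m,y)=\log\sum_w a_w(y)-\log\sum_{w:\,w_i=m}a_w(y),\qquad a_w(y)=\exp\frac{\langle y,x(w)\rangle-\frac12|x(w)|^2}{\sigma_i^2}.$$
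The gradient in $y$ of each logarithm is $\sigma_i^{-2}$ times a convex combination of codewords. Therefore
$$\sigma_i|\nabla_y L|\le K:=2\sqrt{nP}/\sigma_i .$$
In particular, $L(W_i,Y_i)$ and $L(W_i,Y_i')$ are integrable.

For $0\le\theta\le\pi/2$, put
$$U_\theta=Z_i\cos\theta+Z'\sin\theta,\qquad V_\theta=\frac{dU_\theta}{d\theta}=-Z_i\sin\theta+Z'\cos\theta .$$
Then
$$L(W_i,Y_i')-L(W_i,Y_i)=\int_0^{\pi/2}\xi_\theta\,d\theta,\qquad \xi_\theta=\big\langle\sigma_i\nabla_yL(W_i,X+\sigma_iU_\theta),\,V_\theta\big\rangle .$$

Under $\mathbb P$, rotation invariance shows that $V_\theta$ is standard Gaussian and independent of $(W,U_\theta)$. Given $(W,U_\theta)$, the variable $\xi_\theta$ is thus a centered Gaussian of variance at most $K^2$. So $\mathbb E\,e^{\lambda\xi_\theta}\le e^{\lambda^2K^2/2}$, and (3) applied to $\lambda\xi_\theta$ yields
$$\mathbb E_{\mathbb Q}\,\xi_\theta\le\inf_{\lambda>0}\Big(\frac\ell\lambda+\frac{\lambda K^2}2\Big)=K\sqrt{2\ell}.$$
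Integrate over $\theta$ and use (7). Fubini's theorem applies because $|\xi_\theta|\le K(|Z_i|+|Z'|)$. We obtain
$$H(W_i\mid Y_i')\le\mathbb E_{\mathbb Q}\,L(W_i,Y_i')\le\ell+\frac\pi2K\sqrt{2\ell}.$$
The first inequality holds because its gap is $\mathbb E_{\mathbb Q}\,D\big(\mathbb Q_{W_i\mid Y_i'}\,\|\,p(\cdot\mid Y_i')\big)\ge0$. This proves (5).

### Step 4. Bergmans' computation for the second transmission

Under $\mathbb Q$, the noise $Z'$ is independent of $W$, and $|X|^2\le nP$ still holds. Hence $N(Y_i')\le P+\sigma_i^2$, and
$$\sigma_1^2=N(Y_1'\mid W)\le N(Y_1'\mid W_2)\le P+\sigma_1^2 .$$
Define $\alpha\in[0,1]$ by $N(Y_1'\mid W_2)=\alpha P+\sigma_1^2$.

The pair $(W_2,Y_2')$ has the same law as $(W_2,Y_1'+G)$, where $G\sim\mathcal N(0,(\sigma_2^2-\sigma_1^2)I_n)$ is independent of $(W_2,Y_1')$. So (2) gives $N(Y_2'\mid W_2)\ge\alpha P+\sigma_2^2$. Consequently
$$I(W_1;Y_1'\mid W_2)=\frac n2\log\frac{N(Y_1'\mid W_2)}{N(Y_1'\mid W)}=nC_1(\alpha),$$
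$$I(W_2;Y_2')=\frac n2\log\frac{N(Y_2')}{N(Y_2'\mid W_2)}\le nC_2(\alpha).$$
Together with (4), this gives
$$\log M_1-\ell\le H(W_1\mid W_2)\le nC_1(\alpha)+H(W_1\mid Y_1'),$$
$$\log M_2-\ell\le H(W_2)\le nC_2(\alpha)+H(W_2\mid Y_2').$$
Inserting (5) proves (1). ∎

## 4. Consequences

Theorem 2 also contains the two supplementary converse statements in [4, Remarks 1 and 2], and it gives exponential decay of the success probability.

**Second-order bound.** If the average error is at most $\varepsilon<1$, then $\ell\le\log\frac1{1-\varepsilon}$. So for every $n$ and every $\mu\in[0,1]$,
$$\begin{aligned}\mu\log M_1+(1-\mu)\log M_2\le{}& n\max_{\alpha\in[0,1]}\big[\mu C_1(\alpha)+(1-\mu)C_2(\alpha)\big]\\&+\frac{\pi}{\sigma_1}\sqrt{2nP\log\frac1{1-\varepsilon}}+2\log\frac1{1-\varepsilon}.\end{aligned}$$
As $\varepsilon\to1$, the coefficient of $\sqrt n$ grows like $\sqrt{\log\frac1{1-\varepsilon}}$. This is the order obtained in [6], whereas [4] has $(1-\varepsilon)^{-1/2}$. We do not claim to improve the constants of [6] or [12].

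**Separate maximal errors.** Suppose decoder $i$ errs with probability at most $\varepsilon_i<1$ for every message pair. This condition involves only the marginal channels, so we may take $Z_1$ and $Z_2$ independent. Then $\mathbb P(A)\ge(1-\varepsilon_1)(1-\varepsilon_2)$, and Theorem 2 gives the strong converse for this criterion too.

**Exponential strong converse.** Let $(R_1,R_2)\in\mathbb R_+^2\setminus\mathcal R_{\rm BC}$, and take any sequence of codes with $\liminf_n\frac1n\log M_i\ge R_i$ for $i=1,2$. Then there is a $c>0$ such that $\mathbb P(A)\le e^{-cn}$ for all large $n$. Otherwise $\ell/n\to0$ along a subsequence, and $\alpha$ converges along a further subsequence. Dividing (1) by $n$ would then give $(R_1,R_2)\in\mathcal R_{\rm BC}$, a contradiction.
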